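# Near-minimax generative estimation in polynomial time without a manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of the push-forward of a $\beta$-Hölder latent density on $\mathbb R^d$ by an arbitrary $(\beta+1)$-Hölder map. No assumption of injectivity, reach or bounded density is made. We construct an adversarial estimator that runs in polynomial time in fixed dimension. For $\beta\ge 3d/2$ it attains, up to a factor $n^\epsilon$ and simultaneously for all $\gamma$-Hölder Integral Probability Metrics (IPMs) with $\gamma\geq1$, the minimax rate of smoothness $\beta-3$. The main tool is a structure theorem proved by polynomial partitioning in phase space: any $m$ smooth sheets, however they overlap, are sparse in a system of $m^{2+o(1)}$ blocks of wave packets, whatever the dimension.

## 1 Introduction

### 1.1 From unknown manifolds to arbitrary generators

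A generative model produces data by applying a smooth map to a low-dimensional latent variable. The resulting law need not live on a manifold. The image may fold, cross itself or collapse, and the density may vanish or blow up.

Statistically, this makes little difference: Stéphanovitch, Aamari and Levrard (2024) obtain the manifold rate for arbitrary smooth generators. Tractable estimators, such as that of Stéphanovitch (2025), rely instead on a positive reach, which leaves a single sheet in each small ball. Without it, a ball may contain polynomially many sheets, and the sample does not reveal which sheet produced which point. Fitting them is then a sparse regression problem with a highly coherent design.

We show that for smooth enough generators, almost nothing is lost by dropping the geometry. Our estimator:

- (i) requires only Hölder bounds on the generator and on the latent density;
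- (ii) is computed in polynomial time, in one pass over the sample;
- (iii) loses at most three derivatives with respect to the minimax rate when $\beta\ge 3d/2$;
- (iv) is an explicit discrete measure, so that sampling is immediate.

For example, when $d=10$ and $\beta=20$, the minimax Wasserstein exponent is $0.42$. The empirical measure achieves $0.1$, and our estimator achieves $0.411$.

We do not reach the exact minimax exponent, and for $\beta<3d/2$ our bound is close to optimal only for smoother IPMs. The degree of the running time depends on the dimensions, on $\beta$ and on $\epsilon$, and it is very large. The result concerns computational complexity and is not a practical method.

### 1.2 Related works

#### 1.2.1 Estimators of low-dimensional distributions

- Divol (2022) and Tang and Yang (2023) determine the minimax rates on an unknown manifold. Stéphanovitch (2025) attains them for all $\gamma\geq 1$ by gluing adversarially trained charts. Azangulov et al. (2024) and Fu et al. (2026) analyse diffusion models on manifolds.
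- For arbitrary generators, Schreuder, Brunel and Dalalyan (2021) obtain the Wasserstein rate $n^{-1/d}$. Lee, Kwon and Chae (2022) obtain $n^{-(\beta+1)/(2\beta+2+d)}$, and Stéphanovitch, Aamari and Levrard (2024) obtain the minimax rate. The last two estimators use discriminators built from all pairs of generators in a class of exponential size.
- Chakraborty, Berthet and Bartlett (2026) treat diffusion models for general low-dimensional measures, at rates of empirical type.

We have found no polynomial-time guarantee for arbitrary generators in the literature beyond that of the empirical measure. In growing dimension, even simple generators are hard to learn (Chen, Li and Li, 2022). Here the dimensions are fixed.

#### 1.2.2 Polynomial partitioning and no-regret dynamics

We use the polynomial partitioning of Guth and Katz (2015), in the version for varieties due to Guth (2015), and iterate it at bounded degree as in Solymosi and Tao (2012). Cutting phase space into boxes straightened by canonical maps goes back to Fefferman (1983). Our slab coverings are in the spirit of Yomdin's parametrizations (Yomdin and Comte, 2004), and symplectic shears are a classical device (Forstnerič, 1996). The quadratic count was suggested by Bernstein's inequality for modules over the Weyl algebra.

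Tests that depend on the current hypothesis come from multicalibration (Hébert-Johnson et al., 2018). Training them by no-regret dynamics follows Haghtalab, Jordan and Zhao (2023).

## 2 Setting and main result

### 2.1 Hölder spaces, IPMs and notations

Let $\mathcal H^\eta_K$ be the ball of radius $K$ of the Hölder space of order $\eta$. We write $\langle h,e\rangle=\int h\,de$ and
$$d_{\mathcal H_1^\gamma}(\mu,\nu)=\sup_{h\in\mathcal H^\gamma_1}\langle h,\mu-\nu\rangle .$$
On a bounded set, $d_{\mathcal H^1_1}$ is equivalent to the Wasserstein distance. For a signed measure $e$ on $\mathbb R^p$, its *variation at scale $r$* is
$$\|e\|_r=\sup\{\langle h,e\rangle:\ \|h\|_\infty\le1,\ \operatorname{supp}\hat h\subset[-1/r,1/r]^p\}.$$
The Littlewood–Paley decomposition of Hölder functions gives, for $r_0\le 1$,
$$d_{\mathcal H_1^\gamma}(\mu,\nu)\le C_\gamma\Big(r_0^\gamma+\sum_{r\in[r_0,1]\text{ dyadic}}r^\gamma\|\mu-\nu\|_r\Big).\tag{1}$$

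We fix three smooth, efficiently computable functions.

- $\chi\geq0$ is supported in the open cube of half-side $1$, and its integer translates sum to $1$. We use it in every dimension.
- $\varphi$ is an even, compactly supported probability density with $\hat\varphi\ge1/2$ on $[-2,2]^p$. We put $\varphi_r=r^{-p}\varphi(\cdot/r)$.
- $\sigma$ is a real Schwartz function with $\hat\sigma=1$ on $[-1,1]^p$ and $\hat\sigma=0$ outside $[-2,2]^p$.

Every bounded $h$ with spectrum in $[-1,1]^p$ then satisfies the sampling formula
$$h=\sum_{k\in\mathbb Z^p}h(k)\,\sigma(\cdot-k).\tag{2}$$

Constants $C$ depend only on fixed parameters, such as $d,p,\beta,K,\epsilon$. A quantity is *negligible* if it is $O(n^{-A})$ for every $A$. We set $s=\beta+1$.

### 2.2 Assumptions

**Assumption 1 (Statistical model).** The target is $\mu^\star=g_\#(f\,du)$, where $g\in\mathcal H^{\beta+1}_K(\mathbb R^d,\mathbb R^p)$ and $f\in\mathcal H^\beta_K(\mathbb R^d,\mathbb R)$ is a probability density supported in $[-K,K]^d$.

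Call this class $\mathcal P_\beta$. After enlarging $K$, it contains the manifold model of Stéphanovitch (2025): take a partition of unity and place the charts side by side in $\mathbb R^d$. In the same way it contains all smooth push-forwards of the torus. It also contains those of the uniform law on $[0,1]^d$. To see this, reparametrize each coordinate by an increasing polynomial whose derivative vanishes to high order at $0$ and $1$.

For $p>d$ and $K$ large, the lower bound of Tang and Yang (2023) therefore applies. Up to logarithms, no estimator converges faster on $\mathcal P_\beta$ than
$$n^{-\frac{\beta+\gamma}{2\beta+d}}\vee n^{-1/2}.$$

### 2.3 Main result

**Theorem 1 (Simplified version of Theorem 3).** *Let $d\geq2$, $\beta\ge3d/2$ and $\epsilon>0$. There is an estimator $\hat\mu$, computable in time polynomial in $n$, such that for all $\gamma\ge1$,*
$$\sup_{\mu^\star\in\mathcal P_\beta}\mathbb E\,d_{\mathcal H^\gamma_1}(\hat\mu,\mu^\star)\le C_\gamma\, n^\epsilon\Big(n^{-\frac{(\beta-3)+\gamma}{2(\beta-3)+d}}\vee n^{-1/2}\Big).$$

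The rate does not involve the ambient dimension $p$.

## 3 Construction of the estimator

We first decompose the data distribution into polynomial sheets. We then show that these sheets are sparse in a system of wave packets, and use the packets as discriminators.

### 3.1 Properties of the data distribution

**Definition 1 (Patch).** Let $r\le1\le T$. An *$(r,T)$-patch* is a measure $\nu=G_\#(a\,dt\,dv)$ supported in $[-C,C]^p$, where:

- $G(t,v)=P(t)+rv$, with $P:\mathbb R^d\to\mathbb R^p$ polynomial of degree at most $C$;
- $a$ is supported in $[-C,C]^{d+p}$, and $|\partial^{\mathbf j}a|\le C_{\mathbf j}T^{|\mathbf j|}$ for every multi-index $\mathbf j$.

**Proposition 1.** *Let $\mu^\star\in\mathcal P_\beta$, $r\le 1$ and $1\le T\le r^{1/s-1}$. There are $m\le Cr^{-d/s}$ $(r,T)$-patches $\nu_i$ such that*
$$\Big\|\mu^\star*\varphi_r-\sum_i\nu_i\Big\|_{TV}\le CT^{-s}.$$

This is proved in Section B.1. A patch carries about $T^d$ degrees of freedom. The difficulty is that the $m$ patches may overlap arbitrarily.

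### 3.2 Wave packets adapted to overlapping sheets

Let $Y:\mathbb R^p\to\mathbb R^p$ and $S:\mathbb R^p\to\mathbb R$ be polynomials, and let $L$ be a diagonal matrix. The associated *block* consists of the real and imaginary parts of
$$\psi_k=c_0\,\chi(Y)\,e^{iS}\,\sigma(LY-k),\qquad k\in\mathbb Z^p,\ |k|_\infty\le n/r.\tag{3}$$
Its elements are called *packets*. The constant $c_0$ is chosen so that their absolute values sum to at most $1$. For a list $\mathcal C$ of blocks, $\sum_{\psi\in\mathcal C}$ runs over all their packets.

**Theorem 2 (Structure theorem).** *Fix $\epsilon,c_1,C_1>0$ and a large $R_0$. There is $D_0$ such that the following holds for large $n$. Let $n^{-C_1}\le r\le n^{-c_1}$ and $m,T\le n^{C_1}$, and let $\nu_1,\dots,\nu_m$ be $(r,T)$-patches. Then there are a list $\mathcal C$ of at most $m^2n^\epsilon$ blocks, with degrees at most $D_0$ and coefficients at most $n^{D_0}$, and a sublist $\mathcal A$ of at most $m^2T^dn^\epsilon$ of their packets, such that:*

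1. *$\|e\|_r\le C\sum_{\psi\in\mathcal C}|\langle\psi,e\rangle|+n^{-2}\|e\|_{TV}$ for every signed measure $e$ on $[-R_0,R_0]^p$;*
2. *$\sum_{\psi\in\mathcal C}|\psi|\le mn^\epsilon$ everywhere;*
3. *$\sum_{\psi\in\mathcal C\setminus\mathcal A}\sum_i|\langle\psi,\nu_i\rangle|\le n^{-2}$.*

Appendix A contains the proof. Here is why the powers of $m$ do not depend on the dimension. In position space, separating $m$ hypersurfaces takes about $m^p$ cells. In phase space $\mathbb R^{2p}$, each patch concentrates near a Lagrangian set, which has half the dimension. A polynomial of degree $\Delta$ creates about $\Delta^{2p}$ cells, and each Lagrangian enters about $\Delta^p$ of them. Hence the sum over cells of the squared number of patches is conserved. When the Lagrangians crowd near the zero set of the polynomial, we straighten it by a symplectic map and zoom in, which preserves the half-dimension property.

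The estimator never computes $\mathcal C$. It uses only its existence.

### 3.3 Adversarial training

**Scales.** Put
$$\beta_*=\beta-2-\frac{d}{\beta+1},\qquad r_*=n^{-\frac1{2\beta_*+d}},\qquad r_0=n^{-\frac{s^2}{d(3s+d)}} .$$
We assume $\beta_*\ge0$, which is equivalent to $r_0\le r_*$ when $2\beta_*+d>0$. For dyadic $r\in[r_0,1]$ we define numbers $m_r,q_r$ and a dictionary $\mathcal D_r$.

- If $r>r_*$, then $m_r=1$ and $q_r=(nr^d)^{-1/2}$. The dictionary is the single block $\{c_0\sigma(\cdot/r-k):|k|_\infty\le n/r\}$.
- If $r\le r_*$, then $m_r=r^{-d/s}$, $T_r=(n/m_r)^{1/(2s+d)}$ and $q_r=T_r^{-s}$. The dictionary consists of all blocks (3) of degree at most $D_0$ with coefficients in $n^{-D_1}\mathbb Z\cap[-n^{D_0},n^{D_0}]$, each packet being convolved with $\varphi_r$. Here $D_1$ is a large constant.

In both cases $n^{-1/2}\le q_r\le1$. We round the data to a grid $\mathcal X$ of mesh $r_0/n$ in a fixed cube containing the support. We keep the notation $X_1,\dots,X_n$ for the rounded data and write $\mu$ for their law.

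**Discriminators.** Given the current estimate $\mu_t$ on $\mathcal X$, put $\varsigma_t(\psi)=\operatorname{sgn}\langle\psi,\mu_t\rangle$. At scale $r$ we use the following tests $h_{t,a}$, each with an envelope $E_a$:

- for each block $B\in\mathcal D_r$, the test $-\sum_{\psi\in B}\varsigma_t(\psi)\psi$, with envelope $\sum_{\psi\in B}|\psi|$;
- for each packet $\psi$, the three tests $\psi$, $-\psi$ and $\varsigma_t(\psi)\psi$, with envelope $|\psi|$.

A block test detects, with a single parameter, any spurious mass that $\mu_t$ places in a region of phase space avoided by the data. The weights of the tests range over the polytope
$$\mathcal Z_r=\Big\{z\ge0:\ \sum_az_aE_a\le1\text{ on }\mathcal X\Big\}.$$

**Updates.** Start from the uniform law $\mu_1$ and from uniform weights $z_1^r$ of total mass $1$. At step $t$, put
$$G^r_{t,a}=h_{t,a}(X_t)-\langle h_{t,a},\mu_t\rangle,\qquad H^r_t=\sum_az^r_{t,a}h_{t,a},$$
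and update
$$z^r_{t+1}=\operatorname*{arg\,min}_{z\in\mathcal Z_r}\mathrm{KL}\big(z\,\|\,z^r_te^{q_rG_t^r/2}\big),\qquad 
\mu_{t+1}\propto\mu_t\exp\Big(\frac{\sum_rq_r^{-1}H^r_t}{\sqrt n\sum_rq_r^{-1}}\Big).$$
Here $\mathrm{KL}(z\|z')=\sum_a\big(z_a\log(z_a/z_a')-z_a+z_a'\big)$. The estimator is
$$\hat\mu=\frac1n\sum_{t=1}^n\mu_t.\tag{4}$$

The grid and the dictionaries have polynomial size. The values of the packets on $\mathcal X$ are needed only to inverse-polynomial precision, so Riemann sums compute them. Each projection is a convex program of polynomial size. The ellipsoid method solves it to exponentially small error in polynomial time, and we treat it as solved exactly. Thus $\hat\mu$ is computable in polynomial time.

## 4 Proof of the near-minimax optimality

### 4.1 Sparsity of the target

**Definition 2.** The law $\mu$ is *$(\Omega,q)$-compressible at scale $r$* if there are a list $\mathcal C$ of blocks of $\mathcal D_r$ and a sublist $\mathcal A$ of their packets such that:

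- (a) $\|e\|_r\le C\sum_{\psi\in\mathcal C}|\langle\psi,e\rangle|+C/n$ for every difference $e$ of two probability measures on $\mathcal X$;
- (b) $\sum_{\psi\in\mathcal C}|\psi|\le\Omega$ on $\mathcal X$;
- (c) the number of blocks plus $|\mathcal A|$ is at most $\Omega nq^2$, and $\sum_{\psi\in\mathcal C\setminus\mathcal A}|\langle\psi,\mu\rangle|\le\Omega q$.

**Proposition 2.** *If $\mu^\star\in\mathcal P_\beta$ and $n$ is large, then $\mu$ is $(Cn^\epsilon m_r,q_r)$-compressible at every dyadic scale $r\in[r_0,1]$.*

See Section B.2 for the proof.

### 4.2 Statistical bounds

**Proposition 3.** *If $\mu$ is $(\Omega_r,q_r)$-compressible at every scale used, with $1\le\Omega_r\le n^C$, then*
$$\mathbb E\|\hat\mu-\mu\|_r\le C\,\Omega_rq_r\log^2n .$$

Section B.3 derives this from the regret bounds of the two players. Summing over scales gives the main result.

**Theorem 3.** *Assume $\beta_*\ge0$ and let $\epsilon>0$. For suitable $D_0,D_1$, the estimator (4) satisfies, for all $\gamma>0$,*
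$$\sup_{\mu^\star\in\mathcal P_\beta}\mathbb E\,d_{\mathcal H_1^\gamma}(\hat\mu,\mu^\star)\le C_\gamma\, n^\epsilon\Big(n^{-1/2}\vee n^{-\frac{\beta_*+\gamma}{2\beta_*+d}}\vee n^{-\frac{\gamma s^2}{d(3s+d)}}\Big).$$
*The third term may be dropped when $\gamma\ge\gamma_0:=\frac{d(3s+d)}{s(2s+d)}$.*

The proof is in Section B.4. If $d\geq 2$ and $\beta\ge3d/2$, then $\gamma_0<1$ and $\beta_*\geq\beta-3\ge0$, which gives Theorem 1. If only $\beta\ge d/2$ and $\beta\geq4$, at most four derivatives are lost for every $\gamma\ge5/2$.

The structure theorem applies to other mixtures as well. For $m$ Gaussians, Ashtiani et al. (2020) obtain the optimal rate $\tilde O(\sqrt{m/n})$ in time exponential in $m$, and Acharya et al. (2017) obtain it efficiently on the line. In any fixed dimension we get the following, proved in Section B.5.

**Corollary 1.** *Fix $p$, $C_2$ and $\epsilon$. Consider a mixture of $m\le n$ Gaussians on $\mathbb R^p$, with means in the unit ball and covariance eigenvalues in $[n^{-C_2},1]$. Given $m$, its density can be estimated in polynomial time with expected $L^1$ error at most $Cn^\epsilon\sqrt{m^3/n}$.*

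## A Proof of the structure theorem

### A.1 Technical lemmas

Throughout, $w=n^{-\delta}$ for a small $\delta>0$, and $n$ is large. All semialgebraic sets and maps have *bounded complexity*: the number and the degrees of the defining polynomials are bounded independently of $n$, while the coefficients are arbitrary.

Constants $C$, and the threshold on $n$, may depend on these complexities. **The exponents $\theta$, $D$ and $N_0$ below never depend on them, nor on $\delta$.** This is what keeps the recursions from being circular.

We use the following standard facts (Bochnak, Coste and Roy, 1998; Yomdin and Comte, 2004).

- Projections, boundaries, selections and $C^k$ cylindrical decompositions preserve bounded complexity.
- The frontier of a set has smaller dimension than the set, and fibres have boundedly many components.
- A set of dimension at most $c$ lies in a variety of dimension at most $c$ and bounded complexity.
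- A set of dimension at most $d$ and diameter at most $R$, with $R\geq1$, meets $O(R^d)$ unit cubes.

We also use the following result.

**Partitioning theorem** (Guth, 2015; Solymosi and Tao, 2012, Theorem A.2). *Given $m$ varieties of dimension $c$ and bounded complexity in $\mathbb R^N$, and $\Delta\geq1$, there is a polynomial $P\ne0$ of degree at most $\Delta$ such that each component of $\{P\neq0\}$ meets at most $C\Delta^{c-N}m$ of them. Any such variety meets at most $C\Delta^c$ components. The constant $C$ does not depend on $\Delta$.*

Repeated or lower-dimensional varieties are allowed, since we may add a different $c$-plane to each.

**Lemma 1 (Slabs).** *Given $N\geq 1$, $k\ge2$ and $\iota\in(0,1/2)$, there is $\theta>0$ with the following property. If $Z\subset\mathbb R^N$ has dimension less than $N$, the points of $[-2,2]^N$ within distance $w$ of $Z$ are covered by slabs*
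$$\{z\in Q:\ |z_a-F(z_1,\dots,z_{a-1})|\le\lambda_a^k\},\qquad 1\le a\le N.$$
*Here $\lambda_a\in[w^{1/(k+1)},w^\theta]$, $Q$ is a cube of side $\lambda_a$, and $F$ is a polynomial of degree at most $k$ whose derivatives of positive order at the centre of $Q$ are at most $\lambda_a^{-\iota}$. There are $O(\lambda_a^{-N})$ slabs of index $a$.*

*Proof.* Put $\lambda=w^{1/(k+1)}$, $b=\lambda^{-\iota}$ and $w'=b^{-1/(k+2)}$. We argue by induction on $N$. If $N=1$, then $Z$ is finite and constant polynomials suffice.

For $N>1$, a cylindrical decomposition covers $Z\cap[-3,3]^N$ by a cylinder $Z'\times\mathbb R$, with $\dim Z'<N-1$, and boundedly many graphs of $C^{k+1}$ functions $f:U\to[-3,3]$, with $U$ open and $\partial U\subset Z'$.

For $1\le|\mathbf j|\le k+1$, a finite difference of order $\mathbf j$ shows that the open set $\{\pm\partial^{\mathbf j}f>b\}$ contains no cube of side $Cb^{-1/(k+1)}$. So it lies within $w'/2$ of its boundary. Add all these boundaries to $Z'$.

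Points whose first $N-1$ coordinates are within $w'$ of $Z'$ are covered by induction, with $w'$ in place of $w$, after cutting the last coordinate into intervals of length $\lambda_a$. Any other point under consideration is within $w$ of a graph, above a ball of radius $w'/2$ on which these derivatives of $f$ are at most $b$. Take for $Q$ a grid cube of side $\lambda$ containing the point, and for $F$ the Taylor polynomial of $f$ at its centre. The point lies in this slab, because $Cb(w+\lambda^{k+1})\le\lambda^k$. ∎

### A.2 Partitioning phase space

Equip $\mathbb R^{2p}$ with $\omega=\sum_jd\xi_j\wedge dx_j$. A *chart* is a polynomial automorphism $\kappa:(y,\eta)\mapsto(x,\xi)$, with $\kappa$ and $\kappa^{-1}$ of bounded degree, such that
$$\kappa^*\omega=\sum_j\Lambda_j\,d\eta_j\wedge dy_j,\qquad\Lambda_1\ge\dots\ge\Lambda_p>0.$$
The pair $(y_j,\eta_j)$ is the $j$-th *mode*, and $V=\prod_j\Lambda_j$ is the *volume*. The chart is *balanced* if $\Lambda_p\ge w^{4p+1}\Lambda_1$. It is *tame* if $x=\Phi(y)$ for a polynomial automorphism $\Phi$ and
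$$\kappa^*(\xi\cdot dx)=d\phi(y)+\sum_j\Lambda_j\eta_j\,dy_j$$
for a polynomial $\phi$.

Let $c$ be the least index with $\Lambda_{c+1}\le w^4\Lambda_c$, where $\Lambda_{p+1}=0$. Then $\Lambda_c\ge w^{4p}\Lambda_1$. Let $\pi$ be the projection onto the first $c$ modes.

A closed semialgebraic set $\Gamma\subset\mathbb R^{2p}$ is *$\tau$-thin* if there are semialgebraic maps $u,v:\Gamma\to[-1,1]^l$, with $l$ bounded, such that
$$\omega=\tau\sum_adv_a\wedge du_a$$
along every $C^1$ submanifold of $\Gamma$ on which $u,v$ are $C^1$. This notion does not refer to a chart, and a $\tau$-thin set is $\tau'$-thin for $\tau'\geq\tau$. Each fibre $\{x\}\times\mathbb R^p$ is $0$-thin, and $\kappa([-2,2]^{2p})$ is $4\Lambda_1$-thin.

**Lemma 2 (Half dimension).** *If $\Gamma$ is $4w^{4p+4}\Lambda_1$-thin, then $X=\pi(\kappa^{-1}\Gamma\cap[-2,2]^{2p})$ lies within $w/10$ of a variety of dimension at most $c$.*

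*Proof.* It suffices to show that a compact semialgebraic $X'\subset X$ of dimension $e>c$ lies within $Cw^2$ of a compact semialgebraic subset of smaller dimension. We then iterate.

Choose a semialgebraic section of $\pi$ from $X$ to $\kappa^{-1}\Gamma\cap[-2,2]^{2p}$. Up to a set of smaller dimension, $X'$ is a bounded union of $C^1$ graphs of bounded slope over open subsets $U$ of $e$-dimensional coordinate planes. We may assume that the section and $u,v$ are $C^1$ along each graph.

Let $\omega_c=\sum_{j\le c}\Lambda_jd\eta_j\wedge dy_j$, pulled back to $U$. The matrix $M$ of this form on $\mathbb R^{2c}$ has all singular values at least $\Lambda_c$. A tangent space $E$ has dimension $e>c$, so $E\cap M^{-1}E\ne0$. Hence at every point of $U$, some coefficient of $\omega_c$ has size at least $\Lambda_c/C$.

On the other hand, with $\tau=4w^{4p+4}\Lambda_1\leq 4w^4\Lambda_c$,
$$\omega_c=\tau\sum_a dv_a\wedge du_a-\sum_{j>c}\Lambda_j\,d\eta_j\wedge dy_j.$$
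A semialgebraic map of the plane has bounded multiplicity where its Jacobian is nonzero. By the area formula, the integral of $|\omega_c|$ over any two-dimensional coordinate slice of $U$ is therefore at most $C(\tau+\Lambda_{c+1})\le Cw^4\Lambda_c$.

If $U$ contains a cube of side $t$, Fubini's theorem gives $\Lambda_ct^e\le Cw^4\Lambda_ct^{e-2}$. So $t\le Cw^2$, and every point of $U$ is within $Cw^2$ of $\partial U$. Lifting a shortest segment shows that each graph is within $Cw^2$ of its frontier, which lies in $X'$ and has dimension less than $e$. ∎

**Lemma 3 (Zoom).** *For $\alpha\in(0,1)$ there are $\theta>0$ and $D$, depending only on $p$ and $\alpha$, with the following property. Let $\kappa$ be balanced, and let $Z\subset\mathbb R^{2c}$ have dimension less than $2c$. Then $\{z\in[-2,2]^{2p}:\operatorname{dist}(\pi z,Z)\le w\}$ is covered by sets $\Theta([-1,1]^{2p})$ such that:*

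- *(Z1) $\kappa\circ\Theta$ is a balanced chart, with parameters $w\Lambda_j\le\Lambda_j'\le\Lambda_j$ and volume $V'$;*
- *(Z2) $\sum_\Theta(V'/V)^\alpha\le w^\theta$;*
- *(Z3) $\Theta$ and $\Theta^{-1}$ have degree at most $D$, the coefficients of $\Theta^{-1}$ are at most $1/w$, the nonconstant coefficients of $\Theta$ are at most $w^\theta$, and $\Theta(0)\in[-3,3]^{2p}$.*

*If $\kappa$ is tame and $Z$ is a cylinder over a set in the variables $y_1,\dots,y_c,\eta_c$, the new charts can be taken tame.*

*Proof.* Take $k\ge(4p+4)/\alpha$ and a small $\iota=\iota(k,p)$. Apply Lemma 1 in the order $y_1,\eta_1,\dots,y_c,\eta_c$, and cut the remaining variables into intervals of length $\lambda_a$. There are $O(\lambda_a^{-2p})$ slabs of index $a$.

Consider a nonempty slab, of size $\lambda$. After a translation, and a symplectic exchange of $y_j$ and $\eta_j$ if needed, it lies within $C\lambda^{1-\iota}$ of the origin and satisfies
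$$|\eta_j-F(y_j,z')|\le\lambda^k,\qquad F(0)=0.$$
Here $j\le c$, and $z'$ collects the modes $l<j$.

*Straightening.* Let $\ell$ be a linear form in $z'$, and consider the Hamiltonian $\Lambda_j\,b\,y_j^{e+1}\ell(z')^{e'}$. Its flow conserves $y_j$ and $\ell(z')$. So its time-one map is a polynomial symplectic automorphism, which

- adds $-(e+1)b\,y_j^e\ell^{e'}$ to $\eta_j$;
- adds a multiple of $y_j^{e+1}$ to $z'$.

Its nonidentity part has coefficients $O(|b|)$, because $\Lambda_j/\Lambda_l\le1$ for $l<j$.

Suppose $F=y_j^eF_e(z')+O(y_j^{e+1})$. Write $F_e$ as a combination of powers of fixed linear forms, and compose the corresponding maps. This turns $\eta_j-F$ into a function of the same form with $e+1$ in place of $e$. After the stages $e=0,\dots,k-1$, we have a symplectic automorphism $\Sigma$ fixing the origin with
$$(\eta_j-F)\circ\Sigma=\eta_j-y_j^k\tilde F(y_j,z').$$
The degrees depend only on $k$ and $p$. For $\iota$ small, the coefficients of $\Sigma$, $\Sigma^{-1}$ and $\tilde F$ are at most $\lambda^{-1/10}$.

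*Rescaling.* The preimage of the slab under $\Sigma$ lies within $\lambda^{3/4}$ of the origin and satisfies $|\eta_j|\le\lambda^{k/2}$. Let $\Theta$ dilate $\eta_j$ by $\lambda^{k/2}$ and every other variable by $\lambda^{1/2}$, then apply $\Sigma$ and undo the initial change of variables. Then
$$\Lambda'_j=\lambda^{(k+1)/2}\Lambda_j,\qquad\Lambda'_l=\lambda\Lambda_l\quad(l\ne j).$$
Reorder the modes. Since $\lambda^{k+1}\ge w$ and $\Lambda_j\ge w^{4p}\Lambda_1$, (Z1) holds. The bounds on the coefficients give (Z3). Finally $V'/V\le\lambda^{k/2}$, so the sum in (Z2) is at most $C\sum_a\lambda_a^2$. Decrease $\theta$ if necessary.

*Tame case.* Apply Lemma 1 in the order $y_1,\dots,y_c,\eta_c$. For a slab $y_j\approx F(y_1,\dots,y_{j-1})$, let $\Sigma$ be the cotangent lift of $y_j\mapsto y_j+F$. For a slab $\eta_c\approx F(y_1,\dots,y_c)$, let $\Sigma$ add $(\Lambda_c/\Lambda_l)\,\partial_l\!\int_0^{y_c}F$ to each $\eta_l$. These maps straighten the slab exactly, and their nonidentity parts have coefficients $O(\lambda^{-\iota})$. They preserve tameness, as do translations and dilations. Rescale as before. ∎

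**Lemma 4 (Partition).** *For $\theta'\in(0,1)$ there is $N_0=N_0(p,\theta')$ such that the following holds for every fixed $\alpha\in(0,1)$. Let $\kappa$ be balanced, let $\tau=w^{8p+8}\Lambda_1$, and let $\Gamma_1,\dots,\Gamma_m$ be $\tau$-thin. Any finite family of subsets of $[-2,2]^{2p}$ of diameter at most $w^{N_0}$, viewed in phase space through $\kappa$, can be split into classes with the following properties. Write $m_l$ for the number of $\Gamma_i$ meeting a member of class $l$.*

1. *If $m_l>0$, the members of class $l$ lie in a single $4w^{4p+4}\Lambda_1$-thin set.*
2. *For every $\tau$-thin set $L$ within a prescribed complexity bound,*
$$\sum_{l:\ L\text{ meets class }l}m_l^{1+\alpha}\le w^{-\theta'}m^{1+\alpha}.$$

*Proof.* Use Lemma 3 with exponent $\alpha_2=\theta'/(p(8p+6))$, and call $\theta_2$ the resulting gain. We build a tree. A node consists of a balanced chart $\kappa'$ and a subfamily whose members lie in $\kappa'([-2,2]^{2p})$. Let $m'$ be the number of $\Gamma_i$ meeting this subfamily. A node is a leaf if $m'=0$ or if $\Lambda'_1<w^{4p+4}\Lambda_1$. The leaves will be the classes, so property 1 holds.

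By (Z1), every chart in the tree has $V'/V\ge w^{p(8p+6)}$. By (Z2), a branch therefore contains at most $p(8p+6)/\theta_2$ zooms. In particular, the charts have a degree bound that is independent of the number $\Delta$ chosen below. By (Z3), we can choose $N_0$ so that every member has diameter at most $w^2$ in every chart along its branch. A member that meets $\Theta([-1,1]^{2p})$ is then contained in $\Theta([-2,2]^{2p})$.

At a node that is not a leaf, Lemma 2 associates a variety of dimension at most $c$ in $\mathbb R^{2c}$ with each of the $m'$ sets $\Gamma_i$, and with any $L$. Take a partitioning polynomial $P$ of degree at most $\Delta$ for the $m'$ varieties. There are two kinds of children.

- Members whose projection stays farther than $w/2$ from $\{P=0\}$ are grouped by component of $\{P\ne0\}$. Each group keeps the chart $\kappa'$.
- The other members are distributed among the zooms that Lemma 3 provides for $Z=\{P=0\}$.

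If a thin set meets a group, its variety meets the corresponding component. So each group meets at most $C\Delta^{-c}m'$ of the $\Gamma_i$, and $L$ meets at most $C\Delta^c$ groups. Fix the constant $\Delta$ so large that
$$C\Delta^{-c}\le\tfrac12,\qquad C\Delta^c(C\Delta^{-c})^{1+\alpha}\le\tfrac12 .$$
The first inequality shows that the tree is finite.

Give each node the potential $m'^{\,1+\alpha}V'^{\,\alpha_2}$. The groups met by $L$ carry at most half of the potential of their parent. By (Z2), so do the zooms. Hence the leaves met by $L$ have total potential at most $m^{1+\alpha}V^{\alpha_2}$. Since $(V'/V)^{\alpha_2}\ge w^{\theta'}$, property 2 follows. ∎

### A.3 Localization of wave packets

Let $\epsilon_0>0$ and $\rho>0$ satisfy
$$\rho\le w^{D+8p+8},\qquad\rho^{-10p}\le n^{\epsilon_0},\tag{5}$$
where $D$ is the degree bound for the zooms under consideration. All charts in this section are tame, with $n^{\epsilon_0/2}\le\Lambda_j\le C/r$. We write $\Lambda=\operatorname{diag}(\Lambda_j)$.

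A *tile* is a point $Q=(y_Q,\eta_Q)\in\rho\mathbb Z^{2p}$. Let $Q^{[t]}$ be the cube with centre $Q$ and half-side $t\rho$. With $y=\Phi^{-1}(x)$, the tile defines the block
$$\psi_{Q,k}=c_0\,\chi\Big(\frac{y-y_Q}{\rho}\Big)\,e^{i(\phi(y)+\Lambda\eta_Q\cdot y)}\,\sigma\big(\rho\Lambda(y-y_Q)-k\big),$$
which has the form (3). Put $\|e\|_Q=\sum_k|\langle\psi_{Q,k},e\rangle|$. The indices with $|k|_\infty>n/r$, which are omitted, would contribute negligibly.

Each packet is a superposition, of bounded total mass, of the *waves*
$$\chi\Big(\frac{y-y_Q}\rho\Big)e^{i(\phi(y)+\Lambda\eta\cdot y)},\qquad|\eta-\eta_Q|_\infty\le2\rho.\tag{6}$$
For tiles $Q$ of $\kappa$ and $Q'$ of $\kappa'$, write $Q\sim Q'$ if $\kappa(Q^{[3]})$ meets $\kappa'(Q'^{[3]})$.

**Lemma 5 (Change of chart).** *Suppose one of $\kappa,\kappa'$ is a zoom of the other, and $\kappa(Q^{[3]})$ lies in the image of $[-3,3]^{2p}$ under both charts. Then for every $A$,*
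$$\|e\|_Q\le C\sum_{Q'\sim Q}\|e\|_{Q'}+C_An^{-A}\|e\|_{TV}.$$

*Proof.* Write $\|e\|_Q=\langle F,e\rangle$, with $F=\sum_kb_k\psi_{Q,k}$ and $|b_k|\le1$. Then $|F|\le 1$.

Split $F$ by the partition of unity $\chi((y'-y_{Q'})/\rho)$. For each position $y_{Q'}$, let $H$ be the product of $e^{-i\phi'(y')}F$ with a smooth cutoff at scale $\rho$. We take the cutoff equal to $1$ for $|y'-y_{Q'}|_\infty\le\rho$ and supported where $|y'-y_{Q'}|_\infty\le2\rho$.

Split $H$ further by the Fourier multipliers $\chi((\eta'-\eta_{Q'})/\rho)$, where $\Lambda'\eta'$ is the frequency dual to $y'$. Their kernels have bounded $L^1$ norm, so each piece is bounded. By (2), the corresponding piece of $F$ is a combination of the $\psi_{Q',k}$ with bounded coefficients, up to a negligible error.

It remains to show that the pieces with $Q'\not\sim Q$ have a negligible sum. The transform $\hat H(\Lambda'\eta')$ is a superposition, of polynomial total mass, of oscillatory integrals coming from the waves (6). By tameness, the gradient of the phase is $\Lambda'(\tilde\eta(y')-\eta')$, where
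$$(y',\tilde\eta(y'))=\kappa'^{-1}\kappa(y,\eta).$$
If $Q'\not\sim Q$ and $|\eta'-\eta_{Q'}|_\infty\le\rho$, then $|\tilde\eta-\eta'|\ge\rho$ on the support of the integrand. By (Z3) and (5), the derivatives of $\tilde\eta$ are $O(1/\rho)$, and each derivative of the amplitude costs $O(\rho^{-2})$. Integrate by parts with the operator
$$\frac1{i|\tilde\eta-\eta'|^2}\sum_j\frac{\tilde\eta_j-\eta'_j}{\Lambda'_j}\,\partial_{y_j'} .$$
Each step gains $C\rho^{-3}/\Lambda'_p\le Cn^{-\epsilon_0/5}$, and also a factor $O(1/|\eta'|)$ when $|\eta'|\geq C/\rho$. So the integral of $|\hat H|$ over all these frequencies is negligible. ∎

**Lemma 6 (Patches are thin).** *Let $\nu$ be an $(r,T)$-patch, suppose $\Lambda_1\ge Tn^{\epsilon_0}$, and put $\tau=w^{8p+8}\Lambda_1$. For any fixed $\delta',A>0$, there are at most $n^{\delta'}$ $\tau$-thin sets with the following property. If $Q\in[-2,2]^{2p}$ and $\kappa(Q^{[3]})$ meets none of them, then $\|\nu\|_Q\le n^{-A}$.*

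*Proof.* Let $N=d+p$, and rescale the variable $u=(t,v)$ so that $a$ is supported in $[-2,2]^N$. Put $Y=\Phi^{-1}\circ G$ and $S=\phi\circ Y$. Since a block has polynomially many packets, it suffices to prove, for a large $A'$, the bound $O(n^{-A'/2})$ for
$$\int a(u)\,\chi\Big(\frac{Y(u)-y_Q}\rho\Big)e^{iS_\eta(u)}\,du,\qquad S_\eta=S+\Lambda\eta\cdot Y,\quad|\eta-\eta_Q|_\infty\le2\rho .\tag{7}$$
The polynomials $Y$ and $S$ may have huge coefficients, so we first decompose $a$, independently of $Q$ and $\eta$.

*Step 1: decomposition.* Choose a small negative power $w_1$ of $n$, with $w_1\ge\rho$ and $w_1^{-N}\le n^{\delta'/3}$. A *piece* is an amplitude supported in $[-2,2]^N$ in polynomial coordinates of constant Jacobian $J$. We start with the single piece $a$, for which $J=1$. In the coordinates of a piece, let
$$E=\{u:\ w_1^{|\mathbf j|-1}|\partial^{\mathbf j}S(u)|>|\nabla S(u)|\text{ for some }|\mathbf j|\ge2\}.$$
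The set $E$ contains no cube of side $Cw_1$. Indeed, Markov's inequality for polynomials shows that a maximum point of $|\nabla S|$ on such a cube is not in $E$. Put $Z=\partial E\cup\partial\{|Y|_\infty\le3\}$, which has dimension less than $N$.

Split the amplitude by the cutoffs $\chi(u/w_1-k)$. Call a supporting cube *regular* if it is farther than $w_1^{1/2}/2$ from $Z$. A regular cube misses $E$. Moreover, either $|Y|_\infty\le3$ on all of it, or it does not contribute to (7) and we discard it.

Cover the $w_1^{1/2}$-neighbourhood of $Z$ by the slabs of Lemma 1, with $k\ge(N+1)/\alpha_1$ and $\alpha_1=\delta'/(3A')\le1/2$. Assign each irregular cube to a slab that it meets. For a slab of size $\lambda$, take as new coordinates $(u_a-F)/\lambda^k$ and the other coordinates, centred and divided by $\lambda$. The cubes assigned to the slab form a new piece, with Jacobian $J'\le\lambda^kJ$. The old coordinates are polynomials in the new ones, with bounded coefficients. By the count in Lemma 1, $\sum(J'/J)^{\alpha_1}\le1$.

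Repeat the construction, and stop a piece when $J\le n^{-A'}$. This takes boundedly many generations, since each divides $J$ by a fixed power of $n$. The stopped pieces have total Jacobian at most $n^{-A'(1-\alpha_1)}\le n^{-A'/2}$, so they may be ignored. Each generation has at most $n^{A'\alpha_1}=n^{\delta'/3}$ other pieces. Hence there are at most $n^{\delta'}$ regular cubes in total.

*Step 2: a regular cube.* Rescale the cube to $[-1,1]^N$. Then:

- $Y$ is bounded by $3$, so its derivatives are bounded;
- $|\partial^{\mathbf j}S|\le|\nabla S|$ for $|\mathbf j|\ge2$;
- each derivative of the amplitude costs $O(T+1/w_1)$.

Define
$$\Gamma=\kappa\big(\{(Y(u),\eta):\ |u|_\infty\le1,\ |\eta|_\infty\le3,\ |\nabla S_\eta(u)|_\infty\le\tau\}\big).$$
On $\Gamma$, select $u$ semialgebraically and put $v=\nabla S_\eta(u)/\tau$. Taking the exterior derivative of the identity
$$dS+\sum_j\Lambda_j\eta_j\,dY_j=\nabla S_\eta\cdot du$$
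gives $\omega=\tau\sum_a dv_a\wedge du_a$ along $\Gamma$. So $\Gamma$ is $\tau$-thin.

If $\kappa(Q^{[3]})$ misses $\Gamma$, then $|\nabla S_\eta|>\tau$ on the support of the integrand in (7). There, for $|\mathbf j|\ge2$,
$$|\partial^{\mathbf j}S_\eta|\le|\nabla S_\eta|+C\Lambda_1\le C\rho^{-1}|\nabla S_\eta| .$$
Each integration by parts along $\nabla S_\eta$ therefore gains $CT/(\rho\tau)\le C\rho^{-2}n^{-\epsilon_0}$. By (5), the contribution of the cube is negligible. ∎

### A.4 Proof of Theorem 2

**Parameters.** We choose them in the following order.

1. Take $\epsilon_0\le c_1$ with $(d+p+1)\epsilon_0\le\epsilon/2$.
2. Take $\alpha\in(0,1)$ with $\alpha C_1(p+1)\le\epsilon/4$, and let $\theta<1$ and $D$ be given by Lemma 3.
3. Let $N_0$ be given by Lemma 4 for $\theta'=\theta/10$, and put $\rho=w^{N_0+D+8p+9}$.
4. Take $\delta$ so small that (5) holds.

Put $J=w^{-\theta/10}$, and let $A$ be a large constant.

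**The tree.** A node consists of a tame balanced chart, a set of tiles in $[-3/2,3/2]^{2p}$, and a nonempty list $I\subset\{1,\dots,m\}$. The root has the chart $x=R_0y$, $\xi=\eta/r$, all such tiles, and the full list. A node is *terminal* if $\Lambda_1<Tn^{\epsilon_0}$. At any other node we proceed as follows.

- Lemma 6 gives at most $J$ thin sets for each $\nu_i$, $i\in I$.
- Lemma 4 splits the cubes $Q^{[10]}$ into classes. Let $I_l$ be the set of $i\in I$ having a thin set that meets class $l$. If $I_l=\emptyset$, the tiles of the class are declared *empty*.
- Any other class lies in a $4w^{4p+4}\Lambda_1$-thin set. By Lemma 2, its projection to the variables $y_1,\dots,y_c,\eta_c$ is within $w$ of a set of dimension at most $c$. So Lemma 3 covers it by tame zooms. Assign each tile $Q$ of the class to one $\Theta$ such that $\Theta([-1,1]^{2p})$ meets $Q^{[10]}$. Each $\Theta$ that is used gives a child, with chart $\kappa\circ\Theta$, list $I_l$, and as tiles all $Q'$ such that $Q'\sim Q$ for some assigned $Q$.

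By (Z3), $\Theta^{-1}(Q^{[10]})\subset[-1.1,1.1]^{2p}$, so the tiles of the child lie in the required cube. Also by (Z3), $\Theta$ has Lipschitz constant $o(1)$ on $[-3,3]^{2p}$. Consequently
$$\Theta(Q'^{[10]})\subset Q^{[4]}\quad\text{whenever }Q'\sim Q,\qquad\Theta([-3,3]^{2p})\subset[-3,3]^{2p},\tag{8}$$
and each tile of the child is related to boundedly many tiles of the parent.

By (Z1), every node other than the root has $\Lambda_p\ge w^{4p+2}Tn^{\epsilon_0}\ge n^{\epsilon_0/2}$, and the root has $\Lambda_p\geq n^{c_1}$. So Section A.3 applies. By (Z2), the volume drops by a factor at least $w^{-\theta}$ at each generation. The depth is therefore bounded, and all degrees are bounded. All coefficients are polynomially bounded in $n$, which determines $D_0$.

Let $\mathcal C$ consist of the blocks of all empty tiles and of all tiles of terminal nodes.

**Proof of 1.** Let $h$ be bounded by $1$, with spectrum in $[-1/r,1/r]^p$. As in the proof of Lemma 5, on $[-R_0,R_0]^p$ it is a combination of root packets with bounded coefficients, up to a negligible error. So $\|e\|_r$ is at most $C\sum_Q\|e\|_Q$ over the root tiles, up to a negligible multiple of $\|e\|_{TV}$.

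By Lemma 5, the sum of $\|e\|_Q$ over the tiles assigned to a child is at most $C$ times the sum over the tiles of that child, with a similar error. Iterating over the boundedly many generations proves 1.

**Counting, and proof of 2.** Give each node the potential $\Psi=|I|^{1+\alpha}V^\alpha$, which is at least $1$. At the root, $\Psi\le Cmn^{\epsilon/4}$. Let $L$ be a fibre or one of the thin sets used at a node. By Lemma 4 and (Z2), the children coming from classes met by $L$ have total potential at most
$$w^\theta\,w^{-\theta/10}\,(J|I|)^{1+\alpha}V^\alpha\le\Psi/J.\tag{9}$$

Sum (9) over the at most $J|I|$ thin sets. A child with list $I'$ is counted at least $|I'|$ times. So the sum of $|I'|\Psi'$ over the children is at most $|I|\Psi$, and
$$\sum_{\text{nodes}}|I|\le Cm^2n^{\epsilon/4}.\tag{10}$$
A node has at most $n^{\epsilon_0}$ tiles, so $\mathcal C$ has at most $m^2n^\epsilon$ blocks.

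Say that a node *sees* $x$ if the fibre over $x$ meets $\kappa(Q^{[10]})$ for one of its tiles. If a child sees $x$, then by (8) this fibre meets the class from which the child comes. So (9) shows that at most $Cmn^{\epsilon/4}$ nodes see $x$. The packets of all other nodes vanish at $x$, which proves 2.

**Proof of 3.** We first claim that at each node,
$$\|\nu_i\|_{\tilde Q}\le Cn^{-A}\quad\text{for all }i\notin I\text{ and all tiles }\tilde Q\text{ within }7\rho\text{ of a tile of the node,}\tag{11}$$
distances being measured in the sup norm. At the root there is nothing to prove.

Let $\tilde Q'$ be within $7\rho$ of a tile $Q'\sim Q$ of a child, with $Q$ assigned to that child. By (8), every parent tile $\tilde Q\sim\tilde Q'$ is within $7\rho$ of $Q$, so $\tilde Q^{[3]}\subset Q^{[10]}$. If $i$ is not in the list of the parent, $\|\nu_i\|_{\tilde Q}$ is small by induction. If $i$ was dropped at this step, it is small by Lemma 6. Lemma 5 then gives (11) for the child.

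By (11) and Lemma 6, $\|\nu_i\|_Q\le Cn^{-A}$ for every $i$ and every empty tile $Q$. It remains to treat a tile $Q$ of a terminal node and an index $i\in I$.

By (8), $|\xi|\le C/r$ on $\kappa([-3,3]^{2p})$. By tameness, $\partial\xi/\partial\eta_j=\Lambda_j\nabla_xy_j$, and $\xi$ is affine in $\eta$. Hence
$$|\Lambda_j\nabla_xy_j|\le C/r\quad\text{on }\Phi([-3,3]^p).$$
Let $x=P_i(t)+rv$ be in the support of $\nu_i$, with $y(x)\in[-2,2]^p$. Along the segment from $x$ to $P_i(t)$, each $\Lambda_jy_j$ changes by $O(1)$, and in particular $y$ stays in $[-3,3]^p$. So $\rho\Lambda(y(x)-y_Q)$ is within $O(1)$ of
$$W_i=\rho\Lambda\Big(\big(\Phi^{-1}(P_i(\mathbb R^d))\cap[-3,3]^p\big)-y_Q\Big).$$
This semialgebraic set has dimension at most $d$ and diameter $O(Tn^{\epsilon_0})$. It therefore meets $O(T^dn^{d\epsilon_0})$ unit cubes.

Put in $\mathcal A$ the packets of $Q$ whose index $k$ is within $n^{\epsilon_0}$ of $W_i$ for some $i\in I$. Since $\sigma$ is Schwartz, the other packets of $Q$ pair negligibly with $\nu_i$ for $i\in I$. For $A$ large, this and (11) prove 3. Finally, by (10),
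$$|\mathcal A|\le Cm^2n^{\epsilon/4}\,T^dn^{(d+p+1)\epsilon_0}\le m^2T^dn^\epsilon .\qquad∎$$

## B Proofs of the statistical results

### B.1 Proof of Proposition 1

Put $\ell=r^{1/s}$ and $\zeta=\ell/T$, so that $\zeta\ge r$ and $\zeta^s/r=T^{-s}$. Let $g_\zeta$ and $f_\zeta$ be the convolutions of $g$ and $f$, at scale $\zeta$, with a smooth compactly supported kernel that reproduces polynomials of degree less than $s$. Then
$$\|g-g_\zeta\|_\infty\le C\zeta^s,\qquad\|f-f_\zeta\|_{L^1}\le C\zeta^{s-1}\le CT^{-s}.$$
Translating $\varphi_r$ by $x$ changes it by at most $C|x|/r$ in $L^1$. So $\mu^\star*\varphi_r$ is within $CT^{-s}$ of $\big((g_\zeta)_\#(f_\zeta\,du)\big)*\varphi_r$ in total variation.

Split $f_\zeta$ by the cutoffs $\chi(\cdot/\ell-i)$, $i\in\mathbb Z^d$. At most $C\ell^{-d}$ terms are nonzero. Let $P_i(t)$ be the Taylor polynomial at $0$, of degree less than $s$, of $t\mapsto g(\ell(i+t))$. Put
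$$b_i(t)=\big(g_\zeta(\ell(i+t))-P_i(t)\big)/r .$$
The Taylor remainder is $O(\ell^s)=O(r)$ for bounded $t$, and the kernel reproduces $P_i$. Hence $|\partial^{\mathbf j}b_i|\le C_{\mathbf j}T^{|\mathbf j|}$ on $[-1,1]^d$. The $i$-th term is the image under $(t,v)\mapsto P_i(t)+rv$ of the amplitude
$$a_i(t,v)=\ell^d\,f_\zeta(\ell(i+t))\,\chi(t)\,\varphi(v-b_i(t)),$$
so it is an $(r,T)$-patch. ∎

### B.2 Proof of Proposition 2

*Case $r>r_*$.* Take the single block of $\mathcal D_r$. Property (a) follows from (2), and (b) holds with $\Omega\geq 1$. Since $g$ is Lipschitz, the support of $\mu$ is covered by $Cr^{-d}=Cnq_r^2$ balls of radius $r$. Let $\mathcal A$ consist of the packets whose index is within $n^{\epsilon/p}$ of $r^{-1}\operatorname{supp}\mu$. The other packets contribute negligibly, which gives (c).

*Case $r\le r_*$.* We have $T_r\ge1$ because $m_r\le n$. The inequality $T_r\le r^{1/s-1}$ is equivalent to $r\le n^{-1/(2\beta+d)}$, which holds because $\beta_*<\beta$. So Proposition 1 applies. Rounding the data changes $\mu^\star*\varphi_r$ by at most $C/n$ in total variation. Thus $\mu*\varphi_r$ is within $Cq_r$ of a sum of at most $Cm_r$ patches.

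Apply Theorem 2 to these patches. For $D_1$ large, rounding the coefficients of the blocks changes each of its three conclusions by at most $1/n$. We then convolve the packets with $\varphi_r$.

The multiplier $\hat\sigma(r\xi)/\hat\varphi(r\xi)$ has a kernel of bounded $L^1$ norm, so $\|e\|_r\le C\|e*\varphi_r\|_r$. Conclusion 1 therefore gives (a), and conclusion 2 gives (b). Since $nq_r^2=m_rT_r^d$, the counts in (c) hold. Finally, conclusions 2 and 3 give
$$\sum_{\psi\in\mathcal C\setminus\mathcal A}|\langle\psi,\mu\rangle|\le Cm_rn^\epsilon q_r+C/n .\qquad∎$$

### B.3 Proof of Proposition 3

Fix a scale and drop it from the notation.

*The discriminator.* We have $|G_{t,a}|\le E_a(X_t)+\langle E_a,\mu_t\rangle\le2$. Since $z_t\in\mathcal Z$, it follows that $\sum_az_{t,a}G_{t,a}^2\le4$. The Pythagorean inequality for KL projections and the bound $e^x\le1+x+x^2$ for $|x|\le1$ give, for every $z\in\mathcal Z$,
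$$\mathrm{KL}(z\|z_{t+1})-\mathrm{KL}(z\|z_t)\le-\tfrac q2\,(z-z_t)\cdot G_t+q^2 .$$
Summing over $t$, we obtain for every realization of the sample
$$\frac1n\sum_t(z-z_t)\cdot G_t\le\frac{2\,\mathrm{KL}(z\|z_1)}{nq}+2q.\tag{12}$$

Let $\bar\mu$ be the empirical measure. Define $z^\star$ by putting weight $1/(3\Omega)$ on each of the following tests, adding the weights in case of repetition:

- the test of each block of $\mathcal C$;
- for each $\psi\in\mathcal A$, the test $\varsigma_t(\psi)\psi$;
- for each $\psi\in\mathcal A$, the test $\pm\psi$ with the sign of $\langle\psi,\bar\mu-\hat\mu\rangle$.

By (b), $z^\star\in\mathcal Z$. By (c), its mass is at most $nq^2$. Since $nq^2\ge1$ and there are polynomially many tests, $\mathrm{KL}(z^\star\|z_1)\le Cnq^2\log n$. So the right side of (12) is at most $Cq\log n$.

The second kind of test cancels the packets of $\mathcal A$ in the block tests. Hence
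$$\frac{3\Omega}n\sum_tz^\star\cdot G_t=\sum_{\psi\in\mathcal A}|\langle\psi,\bar\mu-\hat\mu\rangle|+\frac1n\sum_t\sum_{\psi\in\mathcal C\setminus\mathcal A}\varsigma_t(\psi)\,\langle\psi,\mu_t-\delta_{X_t}\rangle .$$
For the first sum, the Cauchy–Schwarz inequality and $\psi^2\le|\psi|$ give
$$\mathbb E\sum_{\psi\in\mathcal A}|\langle\psi,\bar\mu-\mu\rangle|\le\sqrt{|\mathcal A|\,\Omega/n}\le\Omega q.$$
In the second sum, $X_t$ is independent of $\mu_t$, so $\delta_{X_t}$ may be replaced by $\mu$ in expectation. We also have
$$\varsigma_t(\psi)\langle\psi,\mu_t-\mu\rangle\ge|\langle\psi,\mu_t-\mu\rangle|-2|\langle\psi,\mu\rangle| .$$
Put $\mathcal E=\mathbb E\sum_{\psi\in\mathcal C}|\langle\psi,\hat\mu-\mu\rangle|$. By convexity and (c),
$$\mathbb E\,\frac{3\Omega}n\sum_tz^\star\cdot G_t\ge\mathcal E-3\Omega q.$$
Combining this with (12) and restoring the scale,
$$\frac{\mathcal E_r}{3\Omega_rq_r}\le C\log n+\frac1n\,\mathbb E\sum_t\langle q_r^{-1}H^r_t,\mu-\mu_t\rangle.\tag{13}$$

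*The generator.* We have $|H_t^r|\le1$ on $\mathcal X$, and $\sum_rq_r^{-1}\le C\sqrt n\log n$. The regret bound for exponential weights with step $n^{-1/2}$ gives
$$\frac1n\sum_t\Big\langle\sum_rq_r^{-1}H^r_t,\ \mu-\mu_t\Big\rangle\le\frac{1+\log|\mathcal X|}{\sqrt n}\sum_rq_r^{-1}\le C\log^2n .$$
Summing (13) over the $O(\log n)$ scales yields $\sum_r\mathcal E_r/(\Omega_rq_r)\le C\log^2n$. All terms are nonnegative, so property (a) concludes the proof. ∎

### B.4 Proof of Theorem 3

We may assume that $n$ is large. By Propositions 2 and 3, applied with $\epsilon/2$,
$$\mathbb E\|\hat\mu-\mu\|_r\le Cn^{\epsilon/2}\,m_rq_r\log^2n,\qquad 
m_rq_r=\begin{cases}r^{-d/2}\,n^{-1/2},&r>r_*,\\ r^{-\gamma_0}\,n^{-s/(2s+d)},&r\le r_*.\end{cases}$$
The two expressions coincide at $r_*$, where they equal $r_*^{\beta_*}$. The second equals $1$ at $r_0$. So $r^\gamma m_rq_r$ is a monomial on each of the two ranges, and it is at most
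$$n^{-1/2}\vee r_*^{\beta_*+\gamma}\vee r_0^\gamma .$$
If $\gamma\ge\gamma_0$, the monomial is nondecreasing on $[r_0,r_*]$, so the last term is dominated by the second.

Inequality (1) bounds $\mathbb E\,d_{\mathcal H^\gamma_1}(\hat\mu,\mu)$ as claimed. The rounding error $d_{\mathcal H_1^\gamma}(\mu,\mu^\star)\le C(r_0/n)^{\gamma\wedge1}$ is absorbed in the same bound. ∎

### B.5 Proof of Corollary 1

Divide the data by $\log n$. Each component is then the image of $\mathcal N(0,(\log n)^{-2}I)$ under an affine map with bounded coefficients. Multiplying this Gaussian by a fixed smooth cutoff equal to $1$ near the origin, and renormalizing, changes the law of the sample negligibly. We may therefore work with the truncated mixture.

Take $r=n^{-C_2-2}$. The convolution of the mixture with $\varphi_r$ is $(\log n)^p$ times a sum of $m$ $(r,\log n)$-patches, with $d=p$. Run the algorithm at this single scale, with mesh $r/n$ and $q=\sqrt{m/n}$. As in Section B.2, Theorem 2 shows that the rounded law $\mu$ is $(mn^{\epsilon/2},q)$-compressible for large $n$. Proposition 3 gives
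$$\mathbb E\|\hat\mu-\mu\|_r\le Cn^\epsilon\sqrt{m^3/n}.$$

Let $k$ be a Schwartz probability density with spectrum in $[-1,1]^p$, let $k_r=r^{-p}k(\cdot/r)$, and output $\hat\mu*k_r$. Then $\|(\hat\mu-\mu)*k_r\|_{L^1}\le\|\hat\mu-\mu\|_r$. By the lower bound on the covariances, $\mu*k_r$ is within $C/n$ of the mixture in $L^1$. ∎

## References

- Acharya, J., Diakonikolas, I., Li, J. and Schmidt, L. (2017). Sample-optimal density estimation in nearly-linear time. *SODA*.
- Ashtiani, H., Ben-David, S., Harvey, N., Liaw, C., Mehrabian, A. and Plan, Y. (2020). Near-optimal sample complexity bounds for robust learning of Gaussian mixtures via compression schemes. *J. ACM* 67.
- Azangulov, I., Deligiannidis, G. and Rousseau, J. (2024). Convergence of diffusion models under the manifold hypothesis in high-dimensions. Preprint.
- Bochnak, J., Coste, M. and Roy, M.-F. (1998). *Real Algebraic Geometry*. Springer.
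- Chakraborty, S., Berthet, Q. and Bartlett, P. (2026). Generalization properties of score-matching diffusion models for intrinsically low-dimensional data. arXiv:2603.03700.
- Chen, S., Li, J. and Li, Y. (2022). Learning (very) simple generative models is hard. arXiv:2205.16003.
- Divol, V. (2022). Measure estimation on manifolds: an optimal transport approach. *Probab. Theory Related Fields* 183.
- Fefferman, C. (1983). The uncertainty principle. *Bull. Amer. Math. Soc.* 9.
- Forstnerič, F. (1996). Actions of $(\mathbb R,+)$ and $(\mathbb C,+)$ on complex manifolds. *Math. Z.* 223.
- Fu, G., Suzuki, T., Lee, W. S. and Nitanda, A. (2026). Intrinsic Wasserstein rates for score-based generative models on smooth manifolds. arXiv:2605.15822.
- Guth, L. (2015). Polynomial partitioning for a set of varieties. *Math. Proc. Cambridge Philos. Soc.* 159.
- Guth, L. and Katz, N. (2015). On the Erdős distinct distances problem in the plane. *Ann. of Math.* 181.
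- Haghtalab, N., Jordan, M. and Zhao, E. (2023). A unifying perspective on multi-calibration: game dynamics for multi-objective learning. arXiv:2302.10863.
- Hébert-Johnson, Ú., Kim, M., Reingold, O. and Rothblum, G. (2018). Multicalibration: calibration for the (computationally-identifiable) masses. *ICML*.
- Lee, J., Kwon, H. K. and Chae, M. (2022). Rates of convergence for nonparametric estimation of singular distributions using generative adversarial networks. arXiv:2202.02890.
- Schreuder, N., Brunel, V.-E. and Dalalyan, A. (2021). Statistical guarantees for generative models without domination. *ALT*.
- Solymosi, J. and Tao, T. (2012). An incidence theorem in higher dimensions. *Discrete Comput. Geom.* 48.
- Stéphanovitch, A. (2025). Generative model for optimal density estimation on unknown manifold. arXiv:2506.19587.
- Stéphanovitch, A., Aamari, E. and Levrard, C. (2024). Wasserstein generative adversarial networks are minimax optimal distribution estimators. *Ann. Statist.* 52.
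- Tang, R. and Yang, Y. (2023). Minimax rate of distribution estimation on unknown submanifolds under adversarial losses. *Ann. Statist.* 51.
- Yomdin, Y. and Comte, G. (2004). *Tame Geometry with Application in Smooth Analysis*. Springer.
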